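\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rb}{\overset{\mathrm{rb}}{\longrightarrow}}
\newcommand{\prb}{\mathrm{p}^{\mathrm{rb}}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title{On the anti-Ramsey threshold for spanning graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
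Kohayakawa, Konstadinidis and Mota proved that, for a fixed graph $H$ and $p\gg n^{-1/m_2(H)}$, every proper edge-coloring of $G(n,p)$ contains a rainbow copy of $H$. We study this property for bounded-degree graphs with up to $n$ vertices. For $\Delta\ge5$ we show that $n^{-2/(\Delta+3)}$ is the threshold for the following event: every proper edge-coloring of $G(n,p)$ that uses each color at most $\mu np$ times contains a rainbow copy of every $n$-vertex graph of maximum degree at most $\Delta$. Here $\mu=\mu(\Delta)>0$. This threshold is polynomially larger than the one suggested by the $m_2$-density. We also show that, up to a polylogarithmic factor, the bound $n^{-1/m_2(H)}$ remains valid for every bounded-degree graph that misses at least $n/\log^2n$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

A subgraph of an edge-colored graph is \emph{rainbow} if its edges have distinct colors. We write $G\rb H$ if a rainbow copy of $H$ appears in each proper edge-coloring of $G$, and $\prb_H$ for the threshold of this property in $G(n,p)$. Kohayakawa, Konstadinidis and Mota~\cite{KKM14} showed that $\prb_H=O(n^{-1/m_2(H)})$ for every fixed $H$, where
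\[
m_2(H)=\max\Big(\{1\}\cup\Big\{\frac{e(J)-1}{v(J)-2}:J\se H,\ v(J)\ge3\Big\}\Big).
\]
Matching lower bounds were proved in~\cite{NPSS,KMPS,BHHLM} for several families, and by Kuperwasser~\cite{Kup} whenever $m_2(H)\ge19$. In the other direction, Ara\'ujo, Martins, Mattos, Mendon\c{c}a, Moreira and Mota~\cite{AMMMMM}, extending~\cite{KKM18}, showed that a small dense piece of $H$ can make the threshold smaller than $n^{-1/m_2(H)}$. So local and global features of $G(n,p)$ compete in this problem.

All these results concern graphs of constant size. To find a large rainbow graph one needs many colors, and the usual hypothesis is that the coloring is \emph{$b$-bounded}, meaning that no color is used more than $b$ times. Dense host graphs are well understood. Albert, Frieze and Reed~\cite{AFR} found a rainbow Hamilton cycle in each $\mu n$-bounded coloring of $K_n$. B\"ottcher, Kohayakawa and Procacci~\cite{BKP} found every spanning graph of bounded degree, and Glock and Joos~\cite{GJ} proved a rainbow blow-up lemma. Much less is known in sparse random graphs. Krivelevich, Lee and Sudakov~\cite{KLS} found a rainbow Hamilton cycle in each $\mu np$-bounded coloring of $G(n,p)$ for $p\gg(\log n)/n$. We know of no result at the optimal density for clique factors, or for general graphs of bounded degree. Our main theorem determines the threshold for both.

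\begin{thm}\label{thm:main}
For every $\Delta\ge5$ there are $C,\mu>0$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $p\ge Cn^{-2/(\Delta+3)}$, then with high probability every proper $\mu np$-bounded coloring of $G(n,p)$ contains a rainbow copy of every $n$-vertex graph of maximum degree at most $\Delta$.
\item If $1/n\ll p\ll n^{-2/(\Delta+3)}$ and $\mu'>0$ is fixed, then with high probability some proper $\mu'np$-bounded coloring of $G(n,p)$ has a vertex that lies in no rainbow $K_{\Delta+1}$. In particular, it has no rainbow $K_{\Delta+1}$-factor.
\end{enumerate}
\end{thm}

Without colors, each of these graphs appears by density $n^{-2/(\Delta+1)+o(1)}$, by~\cite{FKNP}. Their $m_2$-density is at most $(\Delta+2)/2$, which suggests $n^{-2/(\Delta+2)}$. The true threshold is larger than both, and it is decided inside the neighborhood of one vertex.

Neither hypothesis on the coloring can be dropped. A rainbow $K_{\Delta+1}$-factor needs $\Omega(n)$ colors, which explains the order $np$. Without properness, we could fix a vertex $v$ and give each edge $xy$ in $N(v)$, with $x<y$, the color of $vx$. These classes have size $O(np^2)$, and no triangle at $v$ is rainbow.

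The local obstruction disappears when a few vertices may be left out. We then recover the bound of~\cite{KKM14} for each graph separately.

\begin{thm}\label{thm:almost}
There is an absolute constant $C$, and for every $\Delta$ there is $\mu>0$, such that the following holds. Let $H=H(n)$ have maximum degree at most $\Delta$ and $h\le n-n/\log^2n$ vertices. If $p\ge n^{-1/m_2(H)}\log^Cn$, then with high probability every proper $(\mu pn^2/h)$-bounded coloring of $G(n,p)$ contains a rainbow copy of $H$.
\end{thm}

Every proper coloring is $n/2$-bounded. Together with~\cite{Kup}, this gives the exponent of the usual anti-Ramsey threshold for graphs of any sublinear order.

\begin{cor}\label{cor:growing}
Let $H=H(n)$ have bounded maximum degree, no isolated vertices, $o(n)$ vertices and $m_2(H)\ge19$. Then
\[
\prb_H=n^{o(1)}\max\big\{n^{-1/m_2(H)},\,v(H)/n\big\}.
\]
\end{cor}

We do not settle the threshold for every fixed graph of small $m_2$-density.

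Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:tools} collects the results that we quote. In Section~\ref{sec:dense} we transfer colorings from $G(n,p)$ to $K_n$ and prove Theorem~\ref{thm:almost}. In Section~\ref{sec:balls} we find rainbow structures around every vertex. Theorem~\ref{thm:main}(i) is proved in Section~\ref{sec:main}, and the lower bounds in Section~\ref{sec:lower}.

\section{Overview of the proof}\label{sec:overview}

In~\cite{KKM14,AMMMMM} the colors are split at random into one class for each edge of a fixed graph. With $\Theta(n)$ edges such classes would be far too sparse. Instead, we move the problem to the complete graph.

Suppose that, with probability bounded away from zero, $G(n,p)$ has a coloring with no rainbow $H$. These colorings depend arbitrarily on the graph. An entropy argument extracts from them a \emph{single} bounded coloring $\chi$ of $K_n$ with the following property: a sparse random subgraph of $K_n$, colored by $\chi$, lies inside one of the given colored graphs with probability that is not too small. A recent theorem of Campos and Cheng~\cite{CC} then gives a family $\cG$ of small weight such that every rainbow copy of $H$ under $\chi$ contains a member of $\cG$. In $K_n$ we can apply the local lemma for random injections, as in~\cite{BKP}. It produces a rainbow copy that avoids $\cG$, as long as we stay away from a set $Z$ of $o(n)$ vertices on which $\cG$ is concentrated. This contradiction proves Theorem~\ref{thm:almost}.

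A spanning copy must cover $Z$. For this we set aside a sparse colored subgraph $A$ of the random graph, in which every vertex is the center of many well-distributed rainbow copies of a ball of $H$. As $A$ has few edges, the pigeonhole principle lets us fix it before constructing $\chi$ and $\cG$. We cover $Z$ by balls of $A$ with a random greedy process that keeps $\cG$ light everywhere else, and we finish with the local lemma. Only balls isomorphic to $K_{\Delta+1}$ need the full density $Cn^{-2/(\Delta+3)}$. Every other step has a power of $n$ to spare, so no logarithm appears in Theorem~\ref{thm:main}.

The theorem of Campos and Cheng has been applied to universality in~\cite{Univ}; see also~\cite{Size} for Ramsey properties. The idea of applying it to the fragments that complete a first random graph to a copy of $H$ appears in~\cite{Univ}. Our entropy argument uses conditioning to remove correlations, as in~\cite{RT}, and our greedy process uses a queue like the one in the blow-up lemma~\cite{KSS}.

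\section{Tool box}\label{sec:tools}

Throughout, $n$ is sufficiently large, $N=\binom n2$, and logarithms are natural. Implicit constants depend at most on $\Delta$, and never on $\mu$. We use the inequalities of Chernoff and Janson as stated in~\cite{JLR}. The $p$-random subset of a set $V$ is denoted by $V_p$.

A \emph{cover} of a family $\cF$ of nonempty sets is a family $\cG$ of nonempty sets such that each member of $\cF$ contains a member of $\cG$. Its \emph{$q$-weight} is $w_q(\cG)=\sum_{T\in\cG}q^{|T|}$. Note that $w_q(\cG)/q$ is nondecreasing in $q$. Building on~\cite{CS}, Campos and Cheng~\cite{CC} proved a counterpart of the Park--Pham theorem~\cite{PP} with exponentially small failure probability and only logarithmic losses. We need the following weak form, in which these losses are replaced by an unspecified power of $\log|V|$.

\begin{thm}[Campos and Cheng]\label{thm:CC}
There is an absolute constant $a\ge1$ such that the following holds for every sufficiently large finite set $V$. Let $q\ge|V|^{-1/2}$ and $p=q\log^a|V|\le1$. Let $\cF$ be a family of nonempty subsets of $V$, all of whose covers have $q$-weight at least $q|V|/\log^3|V|$. Then $V_p$ contains no member of $\cF$ with probability at most $e^{-q|V|}$.
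\end{thm}

Let $\phi\colon P\to O$ be a uniformly random injection. An \emph{elementary event} $E$ prescribes the values of $\phi$ at $|E|\ge1$ points. It \emph{involves} these points and their prescribed images. We have $\P(E)\le(e/|O|)^{|E|}$.

\begin{lemma}\label{lem:LLL}
Suppose that a family of elementary events satisfies
\[
\sum_{E\text{ involves }r}4^{|E|}\,\P(E)\le\frac12\qquad\text{for every }r\in P\cup O.
\]
Then with positive probability none of them occurs.
\end{lemma}

\begin{proof}
Lu and Sz\'ekely~\cite{LS} proved that joining the events that involve a common point gives a negative dependency graph. Apply the lopsided local lemma with $x_E=4^{|E|}\P(E)$. The product of $1-x_{E'}$ over the neighbors $E'$ of $E$ is at least $2^{-2|E|}$, as required.
\end{proof}

For disjoint vertex sets $S,T$ of a graph $F$, put $e_T(S)=e(S\cup T)-e(T)$. We call $T$ \emph{$\alpha$-safe} if $|S|>\alpha\, e_T(S)$ for all nonempty $S\se V(F)\sm T$. An \emph{extension} of an injection $T\to V(G)$ is an injection $V(F)\to V(G)$ that agrees with it and maps each edge not inside $T$ to an edge of $G$.

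\begin{lemma}\label{lem:ext}
Fix $F$, $T\se V(F)$ and $\alpha,\gamma>0$, and let $p=n^{-\alpha}$. With high probability, the number of extensions of every injection $T\to V(G(n,p))$ is
\begin{enumerate}[label=(\alph*)]
\item $(1+o(1))n^{v(F)-|T|}p^{e(F)-e(T)}$, if $T$ is $\alpha$-safe;
\item at most $n^\gamma M$ in any case, where $M=\max_{T\se S\se V(F)}n^{v(F)-|S|}p^{e(F)-e(S)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a theorem of Spencer~\cite{Spencer}. For (b), choose $k$ extensions in turn and classify each by the set $S$ that it maps to vertices already used. This bounds the $k$th moment by a constant times $M^k$. Markov's inequality with $k$ large and a union bound finish the proof.
\end{proof}

\begin{lemma}\label{lem:nbhd}
Fix $\xi>0$ and let $p\ge n^{-0.3}$. With high probability, all degrees in $G(n,p)$ are $(1+o(1))np$ and all codegrees are $(1+o(1))np^2$. Moreover, for each set $U$ with $|U|\le n/\log n$, at most $4/(\xi p)$ vertices have $\xi np$ or more neighbors in $U$.
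\end{lemma}

\begin{proof}
The first assertion follows from Chernoff's inequality. A set of $s\ge4/(\xi p)$ exceptional vertices would send at least $\xi snp/2$ edges to $U$, while the expected number is $o(snp)$. This has probability at most $e^{-\xi snp/2}\le e^{-2n}$, and there are at most $4^n$ pairs of sets.
\end{proof}

Finally, we often \emph{thin} a colored graph. Suppose that $G\sim G(n,p)$ carries a $b$-bounded coloring, which may depend on $G$. Keeping each edge with probability $p'/p$ gives a sample of $G(n,p')$. Choosing $m\le pN/2$ edges uniformly gives a uniformly random graph with $m$ edges. By Chernoff's inequality, the inherited colorings are with high probability $2bp'/p$-bounded and $2bm/(pN)$-bounded, provided that these quantities are $\gg\log n$.

\section{Dense models of colorings}\label{sec:dense}

We view a graph on $[n]$ whose edges are colored from $[Q]$ as a subset of $E(K_n)\times[Q]$, so inclusions between colored graphs respect colors. The \emph{density} of a family of colored graphs with $m$ edges is the proportion of the $m$-edge graphs on $[n]$ that underlie one of its members.

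\begin{lemma}\label{lem:model}
There is an absolute constant $C_0$ such that the following holds. Let $Q\ge3$, $0<\eta<1/C_0$ and $C_0\eta^{-2}\log^2Q\le m\le\eta N$. Let $\cX$ be a family of $[Q]$-colored graphs with $m$ edges and density at least $e^{-\eta m}$. Let $\cY$ be a collection of at most $n^4$ subsets of $E(K_n)\times[Q]$. Then there are a $[Q]$-colored graph $K$ and a probability $p_0\ge\eta^2m/(C_0N\log^2Q)$ such that
\begin{enumerate}[label=(\alph*)]
\item $e(K)\ge(1-C_0\eta)N$;
\item $|K\cap Y|\le C_0\big(\frac Nm\max_{X\in\cX}|X\cap Y|+\log n\big)$ for every $Y\in\cY$;
\item $K_{p_0}$ is contained in a member of $\cX$ with probability at least $\frac14e^{-C_0\eta p_0N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep one member of $\cX$ for each underlying graph. Choose a member uniformly and list its colored edges $x_i=(e_i,c_i)$, $i\in[m]$, in uniformly random order. This sequence is exchangeable. Writing $\Ent$ for entropy, we have
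\[
\Ent(e_1,\dots,e_m)\ge\sum_{i<m}\log(N-i)-\eta m\ge m\log N-2\eta m.
\]
Put $j=\lceil(\log Q)/\eta\rceil$ and $s=\lfloor\eta m/(j\log Q)\rfloor\ge\eta^2m/(4\log^2Q)$. For $k\le js$, the first $k$ terms have entropy at most $k\log N+\eta m$. Subadditivity and exchangeability give
\begin{equation}\label{eq:uniform}
\Ent(e_{k+1}\mid x_1,\dots,x_k)\ge\log N-\frac{3\eta m}{m-k}\ge\log N-6\eta.
\end{equation}
The numbers $h_k=\Ent(x_{k+1}\mid x_1,\dots,x_k)$ are nonincreasing, and $h_0-h_{js}\le2\log Q$ by~\eqref{eq:uniform}. Hence $h_k-h_{k+s}\le2\eta$ for some $k\le(j-1)s$.

Given $x_1,\dots,x_k$, let $\pi$, $\bar\pi$ and $\Pi$ be the conditional laws of $x_{k+1}$, of $e_{k+1}$ and of $(x_{k+1},\dots,x_{k+s})$. The relative entropy $D(\Pi\,\|\,\pi^{s})$ has mean $\sum_{i<s}(h_k-h_{k+i})\le2\eta s$. By~\eqref{eq:uniform} and Markov's inequality, we may fix $x_1,\dots,x_k$ so that
\[
D(\Pi\,\|\,\pi^{s})\le6\eta s\qquad\text{and}\qquad D(\bar\pi\,\|\,\text{uniform})\le18\eta.
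\]
Let $\cE$ be the set of $s$-tuples of distinct colored edges that lie in a common member of $\cX$. As $\Pi(\cE)=1$, the first bound gives $\pi^s(\cE)\ge e^{-6\eta s}$. Call a pair $e$ \emph{rare} if $\bar\pi(e)<1/(2N)$. The function $x\log x-x+1$ is nonnegative and exceeds $0.15$ on $[0,1/2]$, so the second bound shows that at most $120\eta N$ pairs are rare. By exchangeability, $\pi(Y)\le\frac2m\max_{X}|X\cap Y|$ for every $Y$.

Give each pair $e$ an independent color $\chi(e)$ with law $\pi(\cdot\mid e)$, using any color if $\bar\pi(e)=0$. Independently, draw $f_1,\dots,f_s$ from $\bar\pi^s$. The event $(f_i,\chi(f_i))_{i\le s}\in\cE$ has probability $\pi^s(\cE)$. Let $g(\chi)$ be its conditional probability given $\chi$.

Now condition on this event. Then $g(\chi)\ge\pi^s(\cE)/2$ with probability at least $1/2$. Let $K$ consist of the non-rare pairs other than the $f_i$, colored by $\chi$. Given the $f_i$, these colors remain independent with their original laws, and $\E|K\cap Y|\le2N\pi(Y)$. By Chernoff's inequality, (b) holds with probability $1-o(1)$. Fix an outcome that satisfies (b) and $g(\chi)\ge\pi^s(\cE)/2$. Part (a) holds because $s\le\eta N$.

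For (c), draw a Poisson number of fresh pairs from $\bar\pi$, with mean $s/2$. There are at most $s$ of them with probability at least $1/2$. So with probability at least $g(\chi)/2$ they lie, with their colors, in a member of $\cX$. Each edge of $K$ is drawn independently with probability at least $1-e^{-s/(4N)}\ge s/(8N)=:p_0$. The event in (c) is decreasing, so it has probability at least $\frac14e^{-48\eta p_0N}$.
\end{proof}

\begin{prop}\label{prop:transfer}
There are absolute constants $a_1,C_1$ such that the following holds. Let $b\ge1$ and $n\log^{a_1}n\le m\le n^2/\log^{a_1}n$. Let $\cX$ be a family of $m$-edge graphs with proper $b$-bounded colorings from $[N]$, of density at least $\exp(-m/\log^{a_1}n)$. Then there are a coloring $\chi$ of $K_n$ and a family $\cG$ of nonempty edge sets such that
\begin{enumerate}[label=(\alph*)]
\item $\chi$ uses each color at most $C_1bn^2/m$ times, and at most $C_1n^2/m$ times at each vertex;
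\item $w_q(\cG)\le qn^2/\log^3n$ for every $q\le m/(n^2\log^{a_1}n)$;
\item every $F\se K_n$ that contains no member of $\cG$ lies, when colored by $\chi$, in a member of $\cX$. In particular, $\chi$ is proper on $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $a$ from Theorem~\ref{thm:CC} and put $a_1=3a+12$. Apply Lemma~\ref{lem:model} with $Q=N$ and $\eta=\log^{-a-4}n$. Let $\cY$ record the edges of a given color, and the edges of a given color at a given vertex. Extend the coloring of $K$ to a coloring $\chi$ of $K_n$ by giving each missing pair its own new color. Then (a) holds, since $N/m\ge\log n$.

Let $\cF$ consist of the edge sets of the subgraphs of $K$ that lie in no member of $\cX$, and put $q_0=p_0/\log^aN$. Then $q_0\ge m/(n^2\log^{a_1-1}n)\ge N^{-1/2}$. The graph $G(n,p_0)$ contains no member of $\cF$ with probability at least $\frac14e^{-C_0\eta p_0N}>e^{-q_0N}$. By Theorem~\ref{thm:CC}, the family $\cF$ has a cover of $q_0$-weight less than $q_0N/\log^3N$. Add the pairs missing from $K$ to this cover as singletons. The resulting family $\cG$ satisfies (c). It also satisfies the inequality in (b) for $q_0$, and hence for all smaller $q$.
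\end{proof}

From now on we regard the members of $\cG$ as graphs without isolated vertices.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Put $\tau=n^{-1/m_2(H)}$, $q=\tau\log n$, $m=\lceil qn^2\log^{a_1}n\rceil$ and $C=a_1+2$. Suppose that, for infinitely many $n$, a coloring as in the statement with no rainbow $H$ exists with probability bounded away from zero. Thinning to $m$ edges gives a family $\cX$ of proper $(5\mu m/h)$-bounded colored graphs with no rainbow $H$, whose density is bounded away from zero. Since $1\le m_2(H)\le2\Delta$, Proposition~\ref{prop:transfer} applies. It gives $\cG$ and an $O(\mu n^2/h)$-bounded coloring $\chi$.

Give each pair $(T,\iota)$, where $T\in\cG$ and $\iota$ embeds $T$ in $H$, the weight $(25/n)^{v(T)}$. If such a $T$ has $k$ components, then $v(T)\ge2k+(e(T)-k)/m_2(H)$. As $n\tau\ge1$, we get $n^{-v(T)}\le n^{-k-1}\tau^{e(T)-1}$. There are at most $n^k\Delta^{v(T)}$ choices of $\iota$, and at most $v(T)n^{k-1}\Delta^{v(T)}$ of them use a given vertex of $H$. Since $v(T)\le2e(T)$, we have
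\[
v(T)(25\Delta)^{v(T)}\tau^{e(T)-1}=O(q^{e(T)-1}).
\]
Hence the pairs that use a given vertex of $H$ have total weight $O(1/\log^3n)$. Similarly, all but $O(n/\log^3n)$ vertices $w\in[n]$ satisfy that the pairs with $w\in V(T)$ have total weight at most $1/4$. Let $O$ be the set of these vertices, so $|O|\ge\max\{h,n/2\}$.

Take a random injection $\phi\colon V(H)\to O$. For each pair $(T,\iota)$ with $V(T)\se O$, forbid the event that $\phi$ extends $\iota^{-1}$. These events contribute at most $1/4$ to each sum in Lemma~\ref{lem:LLL}. Forbid also the elementary events that map two disjoint edges of $H$ to pairs of the same color. Given the image of one edge, a fixed disjoint pair is the image of an edge with probability $O(h/n^2)$, and only $O(\mu n^2/h)$ pairs have the relevant color. As degrees are bounded, these events contribute $O(\mu)$ to each sum.

For small $\mu$, Lemma~\ref{lem:LLL} gives $\phi$ avoiding all forbidden events. By Proposition~\ref{prop:transfer}(c), $\phi(H)$ is a rainbow copy of $H$ inside a member of $\cX$, a contradiction.
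\end{proof}

\section{Rainbow balls and their distribution}\label{sec:balls}

Fix $\Delta\ge5$ and set
\[
\alpha_1=\frac2{\Delta+3},\qquad\alpha_2=\frac4{2\Delta+5},\qquad\gamma=\frac1{4\Delta+10},\qquad R=\Big\lceil\frac2{\alpha_2-\alpha_1}\Big\rceil.
\]
Then $\alpha_1\le1/4$, $\alpha_1<\alpha_2\le4/15$ and $\alpha_2(\Delta+2)/2=1-2\gamma$.

Let $H$ have maximum degree at most $\Delta$. The \emph{ball} $B_u$ is the subgraph of $H$ induced by the vertices within distance $R$ of $u$, rooted at $u$. Its \emph{boundary} $\partial B_u$ is the set of vertices at distance exactly $R$. There are $O(1)$ isomorphism types of balls.

\subsection{Choosing the roots}

For disjoint vertex sets $S$ and $T$, summing the degrees of the vertices of $S$ gives
\begin{equation}\label{eq:degsum}
2e_T(S)\le(\Delta+|T|)|S|.
\end{equation}
Equality holds exactly when each vertex of $S$ is adjacent to all of $T$ and has $\Delta$ neighbors in $S\cup T$. Call $u$ \emph{tight} if equality holds for some nonempty $S$ and some $T=\{u,x,y\}$, where $xy$ is an edge not containing $u$. We then say that $(x,y,S)$ certifies $u$. In this case $|S|\in\{\Delta-2,\Delta-1\}$.

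\begin{lemma}\label{lem:roots}
Every $n$-vertex graph $H$ of maximum degree at most $\Delta$ has a set $\cU$ of $\Omega(n)$ vertices, at pairwise distance at least $2R+2$, whose balls are all isomorphic to one rooted graph $B$. Moreover, either $B=K_{\Delta+1}$ or the root of $B$ is not tight.
\end{lemma}

\begin{proof}
A vertex that is not tight in $H$ is not tight in its ball. By a greedy choice and the pigeonhole principle, it is enough to find a non-tight vertex within distance $2$ of each tight vertex $u$ that lies in no $K_{\Delta+1}$. Let $(x,y,S)$ certify $u$, and put $D=S\cup\{u,x,y\}$.

Suppose that $|S|=\Delta-2$. Then each vertex of $S$ has closed neighborhood $D$, and $D$ is not a clique. Take $w\in S$ and suppose that $(x',y',S')$ certifies $w$, so $S'\se D\sm\{w\}$. If $S'\cap S=\emptyset$, then $\Delta=5$ and $S'=\{u,x,y\}$ is a clique, so $D$ is a clique. Otherwise $x',y'\in D$, which forces $S'\cup\{w,x',y'\}=D$. Then the vertices of $S'\cup\{w\}$ are adjacent to all other vertices of $D$, and $x'y'$ is an edge, so again $D$ is a clique. Hence $w$ is not tight.

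Suppose that $|S|=\Delta-1$. Then $N(x)=S\cup\{y\}$ and $N(y)=S\cup\{x\}$. Suppose that $(x',y',S')$ certifies $x$. As $S'\se S\cup\{y\}$, there is $w\in S\cap S'$, and its neighbors $u$ and $y$ lie in $S'\cup\{x',y'\}$. Since $u\notin S'$, we may assume that $x'=u$. But then $u$ is adjacent to every vertex of $S'\cup\{y'\}$, including $y$, which is false. Hence $x$ is not tight.
\end{proof}

Fix $\alpha$ with $\alpha_1<\alpha<(\alpha_1+\alpha_2)/2$ and sufficiently close to $\alpha_1$. By~\eqref{eq:degsum}, in every ball all sets of at most two vertices are $\alpha$-safe. If the root $u$ is not tight, then $\{u\}\cup e$ is also $\alpha$-safe for every edge $e$, because there are only finitely many strict inequalities to preserve.

\subsection{Absorbers}

Let $B$ be a ball with root $u$, and let $A$ be a colored graph on $[n]$. Suppose that for each $v\in[n]$ we have a distribution $\nu_v$ on rainbow embeddings $\beta\colon B\to A$ with $\beta(u)=v$. Write $\nu_v(w)$ and $\nu_v(c)$ for the probabilities that $\beta(B)$ uses the vertex $w$ and the color $c$. We call $A$ a \emph{$\mu$-absorber for $B$} if these distributions can be chosen with the following properties.
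\begin{enumerate}[label=(A\arabic*),itemsep=4pt]
\item We have $\nu_v(w)\le n^{-1/2}$ for $w\ne v$. For each $U$ with $|U|\le n/\log n$, at most $n^{1/3}$ vertices $v$ satisfy $\sum_{w\in U\sm\{v\}}\nu_v(w)\ge1/16$.
\item For each color $c$ we have $\max_v\nu_v(c)\le n^{-1/3}$ and $\sum_v\nu_v(c)\le\mu$.
\item Each nonempty $S\se\partial B$ is contained in a set $S^*\se V(B)$ such that, for all $v$ and $\psi$,
\[
\nu_v(\beta|_S=\psi)\le\lambda(S):=4n^{-|S^*|+\alpha_2e(S^*)+\gamma(|S^*|-1)}.
\]
\end{enumerate}

\begin{lemma}\label{lem:slack}
Fix $\mu>0$, let $p=n^{-\alpha}$, and let $B$ be a ball whose root is not tight. With high probability, $G(n,p)$ with any proper $\mu np$-bounded coloring is an $O(\mu)$-absorber for $B$.
\end{lemma}

\begin{proof}
We assume the conclusions of Lemmas~\ref{lem:ext} and~\ref{lem:nbhd} for the finitely many graphs and constants below. Let $\Omega_v$ be the set of embeddings of $B$ that map $u$ to $v$, with the uniform measure. We first show that all but an $o(1)$ proportion of them are rainbow, uniformly in $v$ and in the coloring.

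Adjacent edges have different colors, so fix disjoint edges $e,f$ of $B$ with $u\notin e$. Let $\theta$ be the probability that $\beta(e)$ and $\beta(f)$ have the same color. Consider a walk $\beta_1,\dots,\beta_{2k}$ on $\Omega_v$, where $k$ is a large constant and $\beta_1$ is uniform. Choose $\beta_{i+1}$ uniformly among the embeddings that agree with $\beta_i$ on $f$ if $i$ is odd, and on $e$ if $i$ is even.

Let $\mathbf a(\beta)$ and $\mathbf b(\beta)$ be the indicator vectors of the colors of $\beta(e)$ and $\beta(f)$. These are unit vectors in the vector-valued $L^2$ space over $\Omega_v$. Let $P_e$ and $P_f$ be the conditional expectations given $\beta|_e$ and $\beta|_f$, and let $M=P_eP_fP_e$. Then $\theta=\langle P_f\mathbf a,\mathbf b\rangle\le\|P_f\mathbf a\|$. Since $M$ is positive semidefinite, Jensen's inequality gives
\begin{equation}\label{eq:walk}
\P\big(\beta_1(e)\text{ and }\beta_{2k}(e)\text{ have the same color}\big)=\langle\mathbf a,M^k\mathbf a\rangle\ge\langle\mathbf a,M\mathbf a\rangle^k\ge\theta^{2k}.
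\end{equation}

The walk defines a homomorphism from a graph $F$, obtained from copies $B_1,\dots,B_{2k}$ of $B$ by identifying their roots and gluing consecutive copies along $f$ and $e$ alternately. Let $g_1,\dots,g_{2k-1}$ be the gluing edges, and let $g_0$ and $g_{2k}$ be the copies of $e$ in $B_1$ and $B_{2k}$. We claim that $T=\{u\}\cup g_0\cup g_{2k}$ is $\alpha$-safe in $F$.

Consider the layers $V(B_i)\sm(\{u\}\cup g_{i-1})$. Safety in $B$ gives $\eps>0$, independent of $k$, with this property: if $S$ avoids $\{u\}\cup g_0$ and meets $j$ layers, then $|S|-\alpha e_{\{u\}\cup g_0}(S)\ge\eps j$. The same holds from the other end of $F$. Now let $S$ be nonempty and disjoint from $T$. If $S$ meets every gluing edge, apply the property to $S\cup g_{2k}$ to get $|S|-\alpha e_T(S)\ge2k\eps-2>0$. If $S$ misses a gluing edge, split $S$ at that edge and apply the property from each end. This proves the claim.

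By Lemma~\ref{lem:ext}(a), applied to $B$, each embedding of $F$ rooted at $v$ is produced by the walk with probability $(1+o(1))n^{1-v(F)}p^{-e(F)}$. By the claim and the estimates on degrees and codegrees, these embeddings have total probability $1-o(1)$, and all placements of $F[T]$ rooted at $v$ extend in asymptotically the same number of ways. Once all of $T$ except one endpoint of $g_{2k}$ is placed, there are at least $np^2/2$ choices for that endpoint. As the coloring is proper, at most one of them gives $g_{2k}$ the color of $g_0$. So the left side of~\eqref{eq:walk} is $o(1)$, and $\theta=o(1)$.

Let $\nu_v$ be uniform on the rainbow members of $\Omega_v$. It is at most twice the uniform measure. Applying Lemma~\ref{lem:ext}(a) to $\{u,x\}$, for $x\ne u$, we see that $\nu_v(\beta(x)=w)\le4/n$ if $x$ is not adjacent to $u$. If $x$ is adjacent to $u$, this probability is at most $4/(np)$ and vanishes unless $w\in N(v)$. Together with Lemma~\ref{lem:nbhd}, this gives (A1).

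Let $xy$ be an edge of $B$ with $y\ne u$. Given $\beta(x)$, at most one value of $\beta(y)$ gives this edge the color $c$. Under the uniform measure that value has conditional probability $O(1/(np^2))$, so $\nu_v(c)\le n^{-1/3}$. Each edge of $G(n,p)$ lies in $O(n^{v(B)-2}p^{e(B)-1})$ embeddings of $B$, so it contributes $O(1/(np))$ to $\sum_v\nu_v(c)$. This gives (A2), with $O(\mu)$ in place of $\mu$.

For (A3), take $S^*=S$ if $|S|=1$. If $|S|\ge2$, Lemma~\ref{lem:ext} gives a set $S'\supseteq S\cup\{u\}$, independent of $v$ and $\psi$, with
\[
\nu_v(\beta|_S=\psi)\le4n^{\gamma+1-|S'|+\alpha e(S')}.
\]
Let $D$ be the component of $u$ in $B[S']$. If $D$ misses $S$, take $S^*=S'\sm D$ and use $|D|-1\ge\alpha e(D)$. Otherwise $e(S')\ge R$, so $1+\alpha e(S')\le\alpha_2e(S')$, and we take $S^*=S'$.
\end{proof}

\subsection{Cliques}

For $B=K_{\Delta+1}$ we have only a constant factor to spare. We split the colors into a bounded number of classes, as in~\cite{KKM14,AMMMMM}, and use Lemma~\ref{lem:model} a second time.

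\begin{lemma}\label{lem:labels}
There are $Q,C'$ depending only on $\Delta$ such that the following holds for large $\ell$ and $C'\ell^{-2/(\Delta+1)}\le p=o(1)$, with probability at least $1-2e^{-\ell}$. Label the vertices of $G(\ell,p)$ from $[Q]$ and its edges from $[Q]\cup\{0\}$ in any way such that
\begin{enumerate}[label=(\alph*)]
\item at most $\ell^2p/Q$ edges have label $0$;
\item each label in $[Q]$ is on at most $2\ell/Q$ vertices, and on at most $2\ell p/Q$ edges at each vertex.
\end{enumerate}
Then the vertices and edges of some copy of $K_\Delta$ have distinct nonzero labels.
\end{lemma}

\begin{proof}
Choose $Q$ large, then $\eta$ small, then $C'$ large. With probability at least $1-e^{-\ell}$ the number of edges $m$ lies between $\ell^2p/4$ and $\ell^2p$. Suppose that the conclusion fails with conditional probability at least $e^{-\ell}$ for one such $m$. Fixing the most frequent vertex labeling, we obtain a family of edge-labeled counterexamples of density at least $(eQ)^{-\ell}\ge e^{-\eta m}$.

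Lemma~\ref{lem:model}, with $\ell$ vertices and $Q+1$ colors, gives a labeled graph $K$ and $p_0\ge\ell^{-2/(\Delta+1)}$. In $K$, only $O((\eta+1/Q)\ell^2)$ pairs are missing or labeled $0$, and each other label is on $O(\ell/Q)$ edges at each vertex. Hence at least half of all $\Delta$-sets span a clique with distinct nonzero labels. By Janson's inequality, $K_{p_0}$ contains none of these cliques with probability at most
\[
\exp\Big(-\Omega\Big(\min_{2\le j\le\Delta}\ell^jp_0^{\binom j2}\Big)\Big)=\exp\big(-\Omega(\ell^2p_0)\big),
\]
where the implicit constant does not depend on $\eta$. For small $\eta$ this contradicts Lemma~\ref{lem:model}(c).
\end{proof}

\begin{lemma}\label{lem:clique}
There is $C=C(\Delta)\ge1$ such that, for fixed $\mu>0$ and $p=Cn^{-\alpha_1}$, the following holds with high probability. Under every proper $\mu np$-bounded coloring, $G(n,p)$ contains an $O(\mu)$-absorber for $K_{\Delta+1}$ with $O(n^{1.7})$ edges.
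\end{lemma}

\begin{proof}
Given $N(v)$, this set induces a copy of $G(\ell,p)$ with $\ell=|N(v)|$. For large $C$, a union bound shows that with high probability every neighborhood satisfies Lemma~\ref{lem:labels}. Assume this and Lemma~\ref{lem:nbhd}, and fix a coloring.

For a vertex $v$, take a maximal family of rainbow copies of $K_{\Delta+1}$ that contain $v$ and share no edge inside $N(v)$. Map the colors independently and uniformly to $[Q]$. Label each edge in $N(v)$ by the image of its color, and each $w\in N(v)$ by the image of the color of $vw$. Since the coloring is proper, Chernoff's inequality gives an outcome that satisfies Lemma~\ref{lem:labels}(b). If the family used at most $\ell^2p/Q$ edges in $N(v)$, we could relabel them $0$ and enlarge the family. So it has $\Omega(n^2p^3)$ members. Let $\nu^0_v$ be the uniform distribution on them.

By the codegree bound, $\nu_v^0(w)=O(1/(np))$ for $w\in N(v)$. An edge inside $N(v)$ is used with probability $O(1/(n^2p^3))$, and each edge lies in at most $2np^2$ neighborhoods. Color classes are matchings with at most $\mu np$ edges, so
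\[
\nu^0_v(c)=O\big(1/(np^2)\big)=O(n^{-1/2})\qquad\text{and}\qquad\sum_v\nu_v^0(c)=O(\mu).
\]

For each $v$, draw $\lceil n^{0.7}\rceil$ independent cliques from $\nu_v^0$, and let $\nu_v$ be their empirical distribution. Let $A$ be the union of all the cliques drawn. By Chernoff's inequality, (A2) and the first part of (A1) hold with high probability. Now fix $U$ with $|U|\le n/\log n$. By Lemma~\ref{lem:nbhd}, all but $O(n^{1/4})$ vertices $v$ satisfy $\sum_{w\in U\sm\{v\}}\nu_v^0(w)\le1/32$. For each of these, independently, the same sum for $\nu_v$ reaches $1/16$ with probability $\exp(-\Omega(n^{0.7}))$. This happens for $n^{0.31}$ of them with probability at most $2^n\exp(-\Omega(n^{1.01}))$. A union bound over $U$ completes (A1). Finally, (A3) is vacuous, as $K_{\Delta+1}$ has empty boundary.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:main}

We first prove the embedding statement in the complete graph.

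\begin{prop}\label{prop:embed}
The following holds for sufficiently small $\mu=\mu(\Delta)>0$. Let $H$, $\cU$ and $B$ be as in Lemma~\ref{lem:roots}, and let $A$ be a $\mu$-absorber for $B$. Let $\chi$ be a $\mu n$-bounded coloring of $K_n$ that uses each color at most $n^{2/3}$ times at each vertex. Let $\cG$ be a family of nonempty edge sets with $w_q(\cG)\le qn^2/\log^3n$, where $q=n^{-\alpha_2}$. Then some copy of $H$ on $[n]$ is an edge-disjoint union $F_0\cup F$ such that
\begin{enumerate}[label=(\alph*)]
\item $F_0$ is a rainbow subgraph of $A$;
\item $F$ contains no member of $\cG$;
\item under $\chi$, no two disjoint edges of $F$ have the same color, and no edge of $F$ has a color that $F_0$ has in $A$.
\end{enumerate}
\end{prop}

\begin{proof}
We embed some of the balls $B_u$, $u\in\cU$, into $A$, one at a time. They will form $F_0$. We then embed the rest of $H$ with the local lemma. To track how close the members of $\cG$ are to appearing, we use the following weights.

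A \emph{witness} is a triple $\omega=(T,\iota,I)$, where $T\in\cG$, the map $\iota$ embeds $T$ in $H$, and $I\se\cU$. We require that, for each $u\in I$, the graph $\iota(T)$ meets $B_u$ but has no edge inside it. Thus $S_u=V(\iota(T))\cap V(B_u)$ is a nonempty subset of $\partial B_u$. The vertices of $\iota(T)$ that lie in no $S_u$, $u\in I$, are \emph{free}. If there are $f$ of them, the weight of $\omega$ after $t$ steps is
\[
W_t(\omega)=\Big(\frac{25}n\Big)^f\prod_{u\in I}\xi_u .
\]
Here $\xi_u=8\lambda(S_u)$ if $B_u$ is not yet embedded. Once $B_u$ is embedded, $\xi_u$ is $1$ if the embedding agrees with $\iota^{-1}$ on $S_u$, and $0$ otherwise.

For $x\in V(H)$ and $w\in[n]$, the \emph{loads} $L_t(x)$ and $L_t(w)$ are the total weights of the witnesses with $x\in V(\iota(T))$ and with $w\in V(T)$, respectively. For $u\in\cU$, let $\Lambda_t(u)$ be the total weight of the witnesses with $u\in I$. Put $\Psi_t=\sum_\omega v(T)W_t(\omega)$, so that $\sum_u\Lambda_t(u)\le\Psi_t=\sum_wL_t(w)$.

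\begin{claim}\label{claim:initial}
We have $\Psi_0=O(n/\log^3n)$, and $L_0(x)=O(1/\log^3n)$ for every $x\in V(H)$.
\end{claim}

\begin{proof}[Proof of the claim]
Fix a witness in which $T$ has $k$ components. Let $J\se H$ be the union of $\iota(T)$ and the graphs $H[S_u^*]$, $u\in I$. This union is edge-disjoint. No edge of $H$ joins two of the balls, so each component of $\iota(T)$ has a free vertex. Mark one in each component, and let $s=v(J)-k\ge v(T)/2$.

In $J$, the marked vertices are independent and have disjoint neighborhoods. So each unmarked vertex has at most one marked neighbor and degree at most $\min\{s,\Delta\}$. It follows that
\[
e(J)\le\frac{s(\min\{s,\Delta\}+1)}2\le1+\frac{(\Delta+2)(s-1)}2,
\]
and therefore $\alpha_2e(J)\le\alpha_2+(1-2\gamma)(s-1)$. Also $\sum_{u\in I}(|S_u^*|-1)\le s-1$. By the definition of $\lambda$,
\[
W_0(\omega)\le32^{v(T)}q^{e(T)}n^{-v(J)+\alpha_2e(J)+\gamma(s-1)}\le32^{v(T)}q^{e(T)-1}n^{-k-1-\gamma(v(T)/2-1)}.
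\]
For a given $T$ there are at most $n^k(2\Delta)^{v(T)}$ witnesses, and at most $v(T)n^{k-1}(2\Delta)^{v(T)}$ of them use a given $x$. The quantity $v(64\Delta)^vn^{-\gamma(v/2-1)}$ is $O(1)$ uniformly in $v\ge2$. Summing over $T$ gives $\Psi_0=O(w_q(\cG)/(qn))$ and $L_0(x)=O(w_q(\cG)/(qn^2))$.
\end{proof}

\emph{Covering the heavy vertices.}
Let $Z=\{w\in[n]:L_0(w)>1/8\}$, so $|Z|=O(n/\log^3n)$. Let $U_t$ and $\Gamma_t$ be the sets of vertices and of colors used by the first $t$ balls. A vertex $z\in Z\sm U_t$ is \emph{urgent} if $\sum_{w\in U_t}\nu_z(w)\ge1/16$. We abort if $\sum_{c\in\Gamma_t}\nu_v(c)>1/8$ for some $v$, and we stop when $Z\se U_t$.

Otherwise, choose $z\in Z\sm U_t$, urgent if possible. Among the roots of $\cU$ whose balls are not yet embedded, choose $u$ with $\Lambda_t(u)$ minimum. Embed $B_u$ according to $\nu_z$, conditioned on the following four events:
\[
\text{it avoids }U_t,\qquad\text{it avoids }\Gamma_t,\qquad\Lambda_{t+1}(u)\le\Lambda_t(u),\qquad\Psi_{t+1}\le\Psi_t.
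\]
There are at most $|Z|$ steps, so $|U_t|\le n/\log n$ throughout.

Each of the four events fails with probability at most $1/8$ under $\nu_z$. For the first, (A1) shows that at most $n^{1/3}$ vertices are ever urgent. So an urgent vertex waits at most $n^{1/3}$ steps, and
\[
\sum_{w\in U_t}\nu_z(w)\le\frac1{16}+O(n^{1/3}\cdot n^{-1/2})\le\frac18.
\]
For the second we use that the process has not aborted. For the last two, only witnesses with $u\in I$ change weight, and (A3) gives $\E W_{t+1}(\omega)\le W_t(\omega)/8$ for each of them. Markov's inequality applies. Thus the conditioning multiplies probabilities by at most $2$.

We use the inequality $\E e^{X/\rho}\le e^{2\E X/\rho}$, valid for $0\le X\le\rho$. Since $\Psi_t\le\Psi_0$ and $\Omega(n)$ roots remain available, the chosen root satisfies $\Lambda_t(u)\le\rho$ for a fixed $\rho=\Theta(1/\log^3n)$. In one step, a given load loses the weight $y$ that comes from witnesses with $u\in I$, and gains their new weight $X$. Here $0\le X\le\Lambda_{t+1}(u)\le\rho$, and $X$ has conditional mean at most $y/4$. Hence $e^{L_t/\rho}$ is a supermartingale. With probability at least $1-2ne^{-1/(8\rho)}=1-o(1)$, no load ends more than $1/8$ above its initial value.

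Next let $g$ be a function on colors with $0\le g\le n^{-1/3}$ and $\sum_cg(c)=O(1)$. In one step $\sum_{c\in\Gamma_t}g(c)$ grows by $O(n^{-1/3})$, and the conditional mean of this growth is at most $2\sum_c\nu_z(c)g(c)$. The vertices $z$ of different steps are distinct, so by (A2) these means add up to $O(\mu)$. The same exponential inequality shows that $\sum_{c\in\Gamma_t}g(c)=O(\mu)$ throughout, with probability $1-\exp(-\Omega(\mu n^{1/3}))$. We apply this to $g(c)=\nu_v(c)$ for each $v$. We also apply it to $g(c)=d_c(w)/n$ for each $w$, where $d_c(w)$ counts the pairs at $w$ with color $c$ under $\chi$.

For small $\mu$ we may therefore fix a run that does not abort and whose final sets $U$ and $\Gamma$ have these properties:
\begin{enumerate}[label=(\arabic*)]
\item every vertex of $H$ and every vertex of $[n]\sm U$ has load at most $1/4$;
\item every $w\in[n]$ lies in $O(\mu n)$ pairs whose color under $\chi$ is in $\Gamma$.
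\end{enumerate}

\emph{Completing the embedding.}
Let $P$ be the set of vertices of $H$ outside the embedded balls, and let $O=[n]\sm U$. Then $|P|=|O|\ge n/2$. Extend the embedding by a random bijection $P\to O$, and call the result $\phi$. Let $F$ be the image of the edges outside the embedded balls. Each such edge has an endpoint in $P$. We forbid three kinds of elementary events.

Suppose that $F$ contains $T\in\cG$. Put $\iota=\phi^{-1}|_{V(T)}$, and let $I$ consist of the roots of the embedded balls that meet $\iota(T)$. Then $(T,\iota,I)$ is a witness of final weight $(25/n)^f$, with $f\ge1$. For each witness that can arise in this way, forbid the event $E$ that $\phi$ agrees with $\iota^{-1}$ on its free vertices. As $4^f\P(E)\le(25/n)^f$, property (1) shows that these events contribute at most $1/4$ to each sum in Lemma~\ref{lem:LLL}.

Second, forbid the events that give an edge of $F$ a color in $\Gamma$. By (2), a given edge receives such a color with probability $O(\mu)$. Also, a given pair lies in $F$ with probability $O(1/n)$. Indeed, this probability is $O(n\cdot n^{-2})$ if both endpoints are in $O$, at most $\Delta/|O|$ if one is, and $0$ if neither is. So these events contribute $O(\mu)$ to each sum.

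Third, forbid the events that give two disjoint edges of $F$ the same color. The bound $O(1/n)$ remains true for a pair after conditioning on the image of an edge disjoint from it. Since $\chi$ is $\mu n$-bounded, these events also contribute $O(\mu)$ to each sum.

For small $\mu$, Lemma~\ref{lem:LLL} gives a bijection that avoids all three kinds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $C$ from Lemma~\ref{lem:clique} and let $\mu$ be small. Suppose that, for infinitely many $n$ and with probability bounded away from zero, $G\sim G(n,p)$ has a proper $\mu np$-bounded coloring with no rainbow copy of some $H$ as in the statement. For each such $G$, fix $H$ and the coloring, with colors in $[N]$. Let $\cU$ and $B$ be given by Lemma~\ref{lem:roots}.

Thin $G$ in three ways: to density $n^{-\alpha}$, to density $Cn^{-\alpha_1}$, and to a colored graph $X$ with $m=\lfloor n^{2-\alpha_1}/5\rfloor$ edges. Outside an event of probability $o(1)$, the coloring of $X$ is $(5\mu m/n)$-bounded, and Lemma~\ref{lem:slack} or Lemma~\ref{lem:clique} gives an $O(\mu)$-absorber $A\se G$ for $B$ with at most $n^{2-\alpha}$ edges.

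There are only $\exp(O(n^{2-\alpha}\log n))$ possible pairs $(H,A)$. Fix the most likely one, and let $\cX$ be the family of colored graphs $X$ that occur with it. The graph underlying $X$ is uniformly distributed and $\alpha>\alpha_1$, so $\cX$ has density at least $\exp(-m/\log^{a_1}n)$. For each $X\in\cX$, the colored graphs $X$ and $A$ lie in one colored graph with no rainbow $H$.

Proposition~\ref{prop:transfer} gives $\chi$ and $\cG$. The coloring $\chi$ is $O(\mu n)$-bounded and uses each color $O(n^{1/4})$ times at each vertex. Since $\alpha_2>\alpha_1$, the weight bound on $\cG$ holds for $q=n^{-\alpha_2}$. So for small $\mu$, Proposition~\ref{prop:embed} gives a copy $F_0\cup F$ of $H$. By Proposition~\ref{prop:transfer}(c), the graph $F$ is properly colored by $\chi$ and lies in some $X\in\cX$. Thus $F_0\cup F$ is a rainbow copy of $H$ in $A\cup X$, a contradiction.
\end{proof}

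\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that $\mu'<1$. Fix a vertex $v$. If $p\le n^{-0.9}$, then with high probability $v$ lies in no triangle, and we give all edges distinct colors.

Otherwise, condition on $N(v)$, whose size is $\ell=(1+o(1))np$ with high probability. The assumption on $p$ gives $p\ll\ell^{-2/(\Delta+1)}$. Kohayakawa, Mota, Parczyk and Schnitzer~\cite{KMPS} proved that $\prb_{K_k}=n^{-2/(k+1)}$ for every $k\ge5$. Hence with high probability $G(\ell,p/\mu')$ has a proper coloring with no rainbow $K_\Delta$. Its color classes have at most $\ell/2$ edges.

Generate the graph on $N(v)$ by keeping each of these edges with probability $\mu'$. By Chernoff's inequality, the inherited coloring is with high probability $\mu'np$-bounded. Give every other edge of $G(n,p)$ its own new color. Then no rainbow $K_{\Delta+1}$ contains $v$.
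\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growing}]
Put $h=v(H)$ and $\tau=n^{-1/m_2(H)}$. If $p\ge h/(2\mu n)$, every proper coloring is $(\mu pn^2/h)$-bounded, so the upper bound follows from Theorem~\ref{thm:almost}.

For the lower bound, fix $\eps>0$ and let $p=n^{-\eps}\max\{\tau,h/n\}$. If $h/n\ge\tau$, then with high probability $G(n,p)$ has maximum degree $o(h)$. Vizing's theorem then gives a proper coloring with fewer than $h/2\le e(H)$ colors.

Otherwise, take $J\se H$ attaining $m_2(H)$. The expected number of copies of $J$ is at most $n^{2-\eps e(J)}$. If $e(J)\ge3/\eps$, then with high probability there are none. Only finitely many graphs $J$ remain, each with $m_2(J)\ge19$. Kuperwasser~\cite{Kup} proved that every such $J$ has threshold $n^{-1/m_2(J)}$. So with high probability some proper coloring has no rainbow $J$, and hence no rainbow $H$.
\end{proof}

\end{document}
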